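# Bauer–Furuta Invariants as Contact Invariants

Claude

*Autonomous unpublished manuscript*

## Abstract

Roso attached to each contact rational homology 3-sphere a stable cohomotopy class of its Seiberg–Witten Floer spectrum. He proved that it determines the contact class in monopole Floer cohomology, and left open whether it ever carries more information. We prove that it does. We first show that the invariant is natural under strong symplectic cobordisms with $b_1=0$ and vanishes for overtwisted structures. We then realize the non-equivariant Bauer–Furuta invariant of any closed 4-manifold without 1- and 3-handles as the cohomotopical invariant of a contact 3-manifold given by an explicit surgery diagram. Sums of K3 surfaces yield contact structures whose invariants are $\eta$, $\eta^2$ and $\eta^3$ on a spherical summand. The Floer spectrum proves these structures tight, although their contact classes vanish.

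## 1. Introduction

Bauer & Furuta (2004) refined the Seiberg–Witten invariant of a closed 4-manifold to a stable homotopy class. The refinement is strict. By Bauer (2004), a connected sum of two or three K3 surfaces has invariant $\eta^2$ or $\eta^3$, where $\eta$ is the stable Hopf map, while its Seiberg–Witten invariants are zero.

Contact 3-manifolds have a similar pair of invariants. The homological one is the class $\psi(\xi)$ of Kronheimer, Mrowka, Ozsváth & Szabó (2007). For a rational homology sphere $Y$, Roso (2022) refined it to a map out of the spectrum of Manolescu (2003). As recalled in §2, his invariant amounts to a stable cohomotopy class
$$\Psi(\xi):\mathrm{SWF}(Y,\mathfrak s_\xi)\to S^{e},\qquad e=d_3(\xi)+\tfrac12 .$$
At the end of his §5, Roso notes that it is unknown whether $\Psi$ ever contains more information than $\psi$. Our main result settles this.

**Theorem 1.1:** For each $k\in\{1,2,3\}$, there are infinitely many irreducible rational homology 3-spheres $Y$ carrying a contact structure $\xi$ for which $\Psi(\xi)$ is a composite
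$$\mathrm{SWF}(Y,\mathfrak s_\xi)\xrightarrow{\ \pi\ }S^{e+k}\xrightarrow{\ \eta^k\ }S^{e},$$
where $\pi$ is the projection onto a wedge summand. Consequently $\Psi(\xi)\neq0$ and $\xi$ is tight, whereas $\Psi(\xi)$ induces zero in integral cohomology and $\psi(\xi)=0$.

Tight structures with vanishing contact class have long been known (Ghiggini 2006). What is new is that the Floer spectrum can detect such structures.

Two earlier results come close to the question. Iida (2021) refined the invariant of Kronheimer & Mrowka (1997) for 4-manifolds with contact boundary, and showed that his refinement is strict. His examples are sums of symplectic fillings with closed manifolds, so their boundaries have $\psi\ne0$. Cavallo & Matkovič (2026) found contact structures whose Heegaard Floer class vanishes in the plus version but not in the hat version. The analogue of the hat class here is the image of $\Psi$ in ordinary cohomology, and this also vanishes in Theorem 1.1.

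A second homotopical contact invariant was defined by Iida & Taniguchi (2021). It is not known to agree with Roso's, and we make no claim about it.

Theorem 1.1 is a case of a general realization theorem. Write $\mathrm{BF}$ for the Bauer–Furuta invariant.

**Theorem 1.2:** Let $Z$ be a closed connected oriented 4-manifold having a handle decomposition without 1- and 3-handles, and let $\mathfrak t$ be any Spin$^c$ structure on $Z$. There are a contact rational homology sphere $(Y,\xi)$ and a split surjection $\pi$ from $\mathrm{SWF}(Y,\mathfrak s_\xi)$ to a sphere such that, non-equivariantly,
$$\Psi(\xi)=\pm\,\mathrm{BF}(Z,\mathfrak t)\circ\pi .$$

To compute $\Psi$ we need its behaviour under cobordisms. For $\psi$ this is due to Echeverria (2020), following Mrowka & Rollin (2006); see also Hutchings & Taubes (2013).

**Theorem 1.3:** Let $(X,\omega)$ be a connected strong symplectic cobordism with $b_1(X)=0$, whose concave end $(Y_-,\xi_-)$ and convex end $(Y_+,\xi_+)$ are rational homology spheres. For any choice of contact forms,
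$$\Psi(\xi_+)\circ \mathrm{BF}(X,\mathfrak s_\omega)=\pm\Psi(\xi_-).$$
Moreover, $\Psi$ vanishes for overtwisted contact structures.

The idea behind Theorem 1.2 is as follows. If $Z$ minus two balls were a Stein cobordism ending at the standard $S^3$, Theorem 1.3 would identify $\mathrm{BF}(Z)$ with the contact invariant of its concave end. In general the framings of the handles forbid this. We therefore replace each surgery solid torus by a Seifert fibred piece which can be built by contact surgery. A definite cobordism, modelled on a complete graph, relates this piece to the solid torus and induces $\pi$.

Our surgery diagrams are of the kind used on Seifert manifolds by Lisca & Stipsicz (2007). The essential choice is to use every stabilization of a given length, except one, exactly once.

After a review in §2, we prove Theorem 1.3 in §3, deferring one estimate to the Appendix. The contact manifold is constructed in §4, the map $\pi$ is split in §5, and $\Psi$ is computed in §6.

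## 2. Review of Floer Spectra and the Contact Invariant

This section collects the results that we use from the literature. Floer spectra are taken only of rational homology spheres and their disjoint unions; a disjoint union corresponds to a smash product. Cobordisms are connected and have $b_1=0$. We allow rational suspensions as in Manolescu (2003), and usually omit suspensions and Spin$^c$ structures from the notation. From §4 onwards the $\mathrm U(1)$-action is forgotten.

**Remark 2.1:** A Spin$^c$ cobordism $X$ from $Y_-$ to $Y_+$ induces an equivariant map
$$\mathrm{BF}(X):\Sigma^{\deg X}\mathrm{SWF}(Y_-)\to\mathrm{SWF}(Y_+),\qquad \deg X=\tfrac14\big(c_1^2-\operatorname{sign}X\big)-b^+(X).$$
The ends may be empty or disconnected. Gluing along a boundary component corresponds to composition (Manolescu 2003, 2007; Khandhawit 2015; Khandhawit, Lin & Sasahira 2023).

If $X$ is negative definite, then $\mathrm{BF}(X)$ has degree $\pm1$ on fixed points, and the correction terms satisfy
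$$\deg X\le d(Y_+)-d(Y_-).\tag{2.1}$$

**Definition 2.2:** Call $(Y,\mathfrak s)$ *simple* if $\mathrm{HF}_{\rm red}(Y,\mathfrak s;\mathbf Z)=0$.

We use the graded equivalence between Heegaard Floer homology and the Borel homology of $\mathrm{SWF}$ (Kutluhan, Lee & Taubes 2020; Lidman & Manolescu 2018; for absolute gradings, Cristofaro-Gardiner 2013 and Ramos 2018). If $(Y,\mathfrak s)$ is simple, the Borel cohomology of its spectrum is therefore a free $\mathbf Z[U]$-module on one generator of degree $d(Y,\mathfrak s)$. Non-equivariantly, the spectrum is a sphere of that dimension. Connected sums of lens spaces are simple.

**Lemma 2.3:** If $X$ is negative definite, its ends are simple, and equality holds in (2.1), then $\mathrm{BF}(X)$ is a non-equivariant equivalence.

**Proof:** In Borel cohomology, $\mathrm{BF}(X)$ takes the generator to $m$ times the generator, for some $m\in\mathbf Z$. Inverting $U$ and localizing to the fixed points gives $m=\pm1$. By the Gysin sequence, $\mathrm{BF}(X)$ is an isomorphism in ordinary cohomology. **QED**

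We next recall Roso (2022), §§2–5. Choose a contact form $\lambda$ for $\xi$ and a metric with $|\lambda|=1$ and $d\lambda=2{*\lambda}$. Perturb the Seiberg–Witten equations by $\lambda$ with a large parameter $r$, as in Taubes (2009). They then have a canonical solution, the contact monopole, whose orbit in the Coulomb slice is a circle $U$.

Let $S$ be the isolated invariant set of a large finite dimensional approximation to the flow, so that $\mathrm{SWF}(Y)$ is a desuspension of the Conley index $I(S)$. Roso proves that $U$ is normally hyperbolic and is a repeller in $S$.

**Definition 2.4:** The *cohomotopical contact invariant* is the desuspension of the repeller quotient $I(S)\to I(U)$.

The grading of the contact monopole is that of the plane field $\xi$ (Taubes 2009; Cristofaro-Gardiner 2013). Thus the target is $\mathrm U(1)_+\wedge S^{e-1}$, where $e=d_3(\xi)+\frac12$ and $d_3(S^3,\xi_{\rm std})=-\frac12$.

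By the Wirthmüller isomorphism, projection to the top cell identifies equivariant maps into this target with non-equivariant maps into $S^e$. We write $\Psi(\xi)$ for either version. Our statements hold for every contact form, so we omit the form from the notation.

**Remark 2.5:** The pull-back by $\Psi(\xi)$ of the generator of $H^e(S^e;\mathbf Z)$ is, by duality, a homology class of $\mathrm{SWF}(-Y)$. Its image in Borel homology is the class of the contact monopole, which is $\pm\psi(\xi)$. This is the recovery theorem of Roso (2022), §5, in dual form. In particular $\Psi(S^3,\xi_{\rm std})=\pm1$.

## 3. Symplectic Cobordisms

We now prove Theorem 1.3. On a completed symplectic cobordism, only one solution ends at the contact monopole, and it also begins at the contact monopole. We show that this remains true in finite dimensional approximation and then apply Conley theory.

Let $X$ be as in Theorem 1.3, with contact forms $\lambda_\pm$. Attach halves of symplectizations to obtain $X^*$. After moving $\partial X$ along the ends, we have
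$$\omega=w\,(ds\wedge\lambda_\pm+{*\lambda_\pm}),\qquad w=c_\pm e^{2s},$$
on a neighbourhood of $(-\infty,0]\times Y_-$ and $[0,\infty)\times Y_+$, for constants $c_\pm>0$. Extend $w$ to a positive function on $X^*$. Extend the product metrics to an almost Hermitian metric with fundamental form $\omega/w$.

Spinors for $\mathfrak s_\omega$ are pairs $(\alpha,\beta)\in\Omega^{0,0}\oplus\Omega^{0,2}$. Let $A_0$ be the Spin$^c$ connection whose Dirac operator annihilates $(1,0)$. For $A=A_0+a$, Taubes' equations read
$$\sqrt2\,(\bar\partial_a\alpha+\bar\partial_a^*\beta)+\Theta\beta=0,\qquad i\Lambda\,da=\tfrac r2\big(1-|\alpha|^2+|\beta|^2\big),\qquad (da)^{0,2}=\tfrac r2\,\bar\alpha\beta.\tag{3.1}$$
Here $\Lambda$ is contraction with $\omega/w$, and $\Theta$ is a bounded bundle map independent of $r$. On the ends, these are the flow equations of §2. The solution $x_0=(0,1,0)$ restricts there to the contact monopoles.

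**Theorem 3.1:** The following hold for all sufficiently large $r$.

(i) Let $(a,\alpha,\beta)$ solve (3.1), with $\alpha$, $\beta$, $\nabla_a\alpha$ and $da$ bounded. If $|\alpha|\ge\frac12$ sufficiently far along the positive end, the solution is gauge equivalent to $x_0$.

(ii) Let $(b,u,\beta)$ solve the linearization at $x_0$, with $\operatorname{Re}u$, $\beta$, $du+b$ and $db$ bounded. Then it is an infinitesimal gauge transformation.

The proof is in the Appendix. Fix $r$ large enough that the theorem applies to $X^*$ and to both cylinders $\mathbf R\times Y_\pm$.

**Remark 3.2:** We recall the construction of $\mathrm{BF}(X)$ from the references in Remark 2.1.

Up to rescaling the spinor, (3.1) differs from the unperturbed equations by a self-dual form which, on the ends, comes from a closed form on $Y_\pm$. Scaling that form to zero preserves the a priori bounds. On the ends, this is the continuation identifying Roso's spectrum with Manolescu's. We may therefore use (3.1) in the construction.

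For each large $n$, one has a ball $B_n$ in a finite dimensional subspace of the double Coulomb slice of $X$, and an approximation $F_n:B_n\to V_n$ to the Seiberg–Witten map. One also has a restriction map $\mathrm{res}$ to the finite dimensional Coulomb slices of $Y_\pm$. Collapsing the complement of a small ball in $V_n$ gives
$$(F_n,\mathrm{res}):B_n/\partial B_n\to V_n^+\wedge I(\bar S_-)\wedge I(S_+),\tag{3.2}$$
where a bar denotes the reversed flow. Duality between $I(\bar S_-)$ and $I(S_-)$ converts this map to $\mathrm{BF}(X)$.

An *approximate solution* is a zero $x$ of $F_n$ such that the backward approximate trajectory $y_-$ and the forward approximate trajectory $y_+$ issuing from $\mathrm{res}(x)$ stay in the isolating neighbourhoods. The compactness theorem underlying (3.2) says that, as $n\to\infty$, approximate solutions subconverge to a bounded solution. The convergence is in the Sobolev norms of the construction, on $X$ and on compact parts of the ends. The same holds for approximate trajectories on intervals exhausting $\mathbf R$.

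The spinor of $x_0$ is annihilated by the reference Dirac operators on $X$ and $Y_\pm$. Hence the circle $O=\mathrm U(1)\cdot x_0$ consists of approximate solutions for every $n$, with constant $y_\pm$.

**Lemma 3.3:** For large $n$, every approximate solution with $y_+$ tending to $U_+$ belongs to $O$. Moreover, every bounded solution of the linearized approximate equations at a point of $O$ is tangent to $O$.

**Proof:** Let $z_n=(x_n,y_{n,-},y_{n,+})$ be a sequence of such approximate solutions, with $n\to\infty$. Put
$$\delta_n=\max\Big\{\operatorname{dist}(x_n,O),\ \sup_s\operatorname{dist}(y_{n,-}(s),U_-),\ \sup_s\operatorname{dist}(y_{n,+}(s),U_+)\Big\}.$$

We first show that $\delta_n\to0$. Take any $\delta>0$ small enough that $|\alpha|\ge\frac12$ within distance $\delta$ of $U_\pm$. Let $s_n$ be the last time, if there is one, at which $y_{n,+}$ has distance $\delta$ from $U_+$. If $s_n$ is unbounded, the translates by $s_n$ subconverge to a trajectory that stays within $\delta$ of $U_+$ for $s\geq0$ and has distance $\delta$ at $s=0$. This contradicts Theorem 3.1(i) for the cylinder.

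Thus $s_n$ is bounded, and every limit of $z_n$ satisfies Theorem 3.1(i) on $X^*$. Every limit therefore lies in $O$, and $s_n$ does not exist for large $n$. If $y_{n,-}$ reached distance $\delta$ from $U_-$ for infinitely many $n$, the last such times would tend to $-\infty$. Translating gives the same contradiction. Hence $\delta_n\to0$.

Suppose that $\delta_n>0$ along a subsequence. Choose a place, either $X$ or a time on an end, where the distance is at least $\delta_n/2$. Rotate $z_n$ so that the nearest point of the circle at that place is given by $x_0$, and consider $(z_n-x_0)/\delta_n$. Its component normal to the circles is uniformly bounded. Its tangential component grows at most linearly in $s$, since the vector field vanishes on the circles.

These differences satisfy linear approximate equations, whose zeroth order coefficients converge to those of the linearization at $x_0$. The compactness proof applies to them: it uses local Sobolev bounds, the elliptic estimate for the linear part with its spectral boundary condition, and compactness of the zeroth order terms.

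We obtain a solution of the linearized equations on $X^*$, or on a cylinder if the chosen places escape along an end. Its normal component is bounded and is not identically zero. By Theorem 3.1(ii), it is an infinitesimal gauge transformation. In Coulomb gauge this makes it tangent to the circles, a contradiction.

For the last assertion, normalize a sequence of counterexamples so that the supremum of the normal component is $1$, and take the same limit. **QED**

**Proof of Theorem 1.3:** Fix $n$ large. Compose (3.2) with the repeller quotient on the last factor, obtaining
$$f:B_n/\partial B_n\to V_n^+\wedge I(\bar S_-\times U_+).$$
The torus $\bar U_-\times U_+$ is an attractor in $\bar S_-\times U_+$.

If $F_n(x)=0$, then either the image of $x$ flows to the base point of this Conley index, or $x$ is an approximate solution with $y_+$ tending to $U_+$. In the latter case $x\in O$, and its image lies on the attractor. The zero set is compact. After shrinking the ball in $V_n$ and flowing for a sufficiently long time, $f$ therefore lifts to
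$$\tilde f:B_n/\partial B_n\to V_n^+\wedge I(\bar U_-)\wedge I(U_+).$$
The target is a Thom space over the torus, and the preimage of its zero section is $O$.

Since $X$ is almost complex,
$$\deg X=\tfrac14\big(c_1^2-2\chi(X)-3\operatorname{sign}X\big)=d_3(\xi_+)-d_3(\xi_-).$$
By the description of the targets following Definition 2.4, the preimage has expected dimension one. Lemma 3.3 says that the linearized equations have one-dimensional kernel. Thus $O$ is cut out transversely.

The group $\mathrm U(1)$ acts freely on the torus with connected quotient, and the unstable bundles are equivariantly trivial. Equivariant stable maps in this degree are therefore classified by the signed number of orbits in the preimage of the zero section. For $\tilde f$ this number is $\pm1$.

Identify $I(U_+)$ with a suspension of $I(U_-)$. The coevaluation map for the duality between $I(\bar U_-)$ and $I(U_-)$ also has a single orbit in its preimage, so it equals $\pm\tilde f$. Finally, the attractor inclusion $I(\bar U_-)\to I(\bar S_-)$ is dual to the repeller quotient $I(S_-)\to I(U_-)$ (Cornea 2000; Khandhawit, Lin & Sasahira 2023). Taking adjoints gives the stated formula.

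If $\xi$ is overtwisted, it is Stein cobordant to every connected contact 3-manifold (Etnyre & Honda 2002). Choose the convex end to be $S^3$ with $d_3+\frac12>0$. The cobordism has $b_1=0$, because its first homology is a quotient of that of its convex end. The invariant of that end is a stable map from $S^0$ to a sphere of positive dimension, hence zero. Therefore $\Psi(\xi)=0$. **QED**

## 4. The Surgery Construction

Fix $(Z,\mathfrak t)$ as in Theorem 1.2. This section constructs $(Y,\xi)$, together with a negative definite cobordism $E$ from $Y$ to $S^3$.

A Spin$^c$ structure on the trace of an oriented framed link is determined by the values of $c_1$ on the capped-off cores. We call these values *labels*. The *reverse* of a cobordism is obtained by changing its orientation and exchanging its ends, keeping the Spin$^c$ structure.

Write $-Z$ minus a ball as the trace of a link $K=\bigcup K_i$ with framings $f_i$. Let $\kappa_i$ be the labels given by $\mathfrak t$. Choose a Legendrian representative $\bigcup L_i$ of $K$ in $(S^3,\xi_{\rm std})$, and put
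$$t_i=\operatorname{tb}(L_i),\qquad \rho_i=\operatorname{rot}(L_i),\qquad p_i=f_i-t_i .$$
By stabilizing equally often with each sign, arrange that:

- every $L_i$ is a stabilization;
- the linking matrix of $K$ with diagonal entries $t_i$ is negative definite;
- $p_i\geq3$ and $|\kappa_i-\rho_i|<p_i-1$.

Since $\kappa_i\equiv f_i$ and $\rho_i\equiv t_i+1$ modulo $2$, there are integers $0<q_i<p_i-1$ with
$$\kappa_i=\rho_i+2q_i-(p_i-1).\tag{4.1}$$

**Definition 4.1:** For each $j\in\{0,\dots,p_i-1\}$ other than $q_i$, take a Legendrian push-off of $L_i$. Inside its own small neighbourhood, stabilize it positively $j$ times and negatively $p_i-1-j$ times. Call the result $L_{ij}$. Let $(Y,\xi)$ be obtained by contact $(+1)$-surgery on every $L_i$ and Legendrian surgery on every $L_{ij}$.

Let $Q$ be the trace of this diagram. The handle on $L_i$ has framing $t_i+1$ and label $\rho_i$. The handle on $L_{ij}$ has framing $t_i-p_i$ and label $\rho_i+2j-(p_i-1)$. These labels are the rotation numbers, so they induce $\mathfrak s_\xi$ (Ding, Geiges & Stipsicz 2004). By (4.1), the omitted stabilization is the one with rotation number $\kappa_i$.

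Let $\nu_i$ be a standard neighbourhood of $L_i$ containing all the $L_{ij}$, and let $N$ be the exterior of $\bigcup\nu_i$. Write $\mu_i$ and $\phi_i$ for the meridian and the contact longitude on $\partial\nu_i$. We use three modifications of $\nu_i$:

- $V_i$, the solid torus obtained by $f_i$-surgery on $L_i$;
- $M_i'$, obtained by the surgeries on the $L_{ij}$;
- $M_i$, obtained by the surgeries on both $L_i$ and the $L_{ij}$.

Omitting the index means taking the union over $i$. Thus $Y=N\cup M$, while $N\cup V$ and $N\cup\nu$ are both 3-spheres.

**Definition 4.2:** Let $A$ and $A'$ be two such systems of pieces. A *local cobordism* $D:A\to A'$ is a Spin$^c$ cobordism $(N\times I)\cup\bigcup D_i$ from $N\cup A$ to $N\cup A'$. Over $N\times I$, its Spin$^c$ structure is identified with the pull-back of that of $S^3$.

Labelled handles attached inside $\nu$, and their reverses, give local cobordisms. In particular, let
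$$H:V\to\nu$$
be the reverse of the handles with framings $f_i$ and labels $\kappa_i$. It is $(Z,\mathfrak t)$ minus two balls, so $\mathrm{BF}(H)=\pm\mathrm{BF}(Z,\mathfrak t)$.

**Definition 4.3:** Let $\gamma=(\gamma_i)$ be slopes on $\partial N$. Write $N(\gamma)$ and $A_i(\gamma)$ for the Dehn fillings, and $D_i(\gamma)$ for the result of filling $D_i$ with a solid torus times $I$.

Attach 2-handles to $N\cup A$ along the $\gamma_i$ with their torus framings. The result is the connected sum of $N(\gamma)$ and the $A_i(\gamma)$. Attaching 3-handles along the connecting spheres gives a cobordism
$$T_\gamma(A):N\cup A\longrightarrow N(\gamma)\sqcup\bigsqcup_i A_i(\gamma).$$
Denote its reverse by $\bar T_\gamma(A)$.

A choice of extension of the Spin$^c$ structure of $N$ over these 2-handles determines Spin$^c$ structures on $T_\gamma(A)$, $T_\gamma(A')$ and the $D_i(\gamma)$.

**Lemma 4.4:** For any such choice, there are isomorphisms of Spin$^c$ cobordisms
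$$T_\gamma(A')\circ D\cong\Big(\bigsqcup_i D_i(\gamma)\Big)\circ T_\gamma(A),\qquad D\circ\bar T_\gamma(A)\cong\bar T_\gamma(A')\circ\bigsqcup_i D_i(\gamma).$$
The same holds with any other exterior in place of $N$.

**Proof:** The handles of $T_\gamma$ are attached in a collar of $\partial N$, where $D$ and its Spin$^c$ structure are products. They can therefore be attached before or after $D$. This proves the first identity. For the second, apply the first to the reverse of $D$ and reverse both sides. **QED**

**Proposition 4.5:** The manifold $Y$ is a rational homology sphere with $|H_1(Y)|=\prod p_i^{\,p_i-2}$. There is a local cobordism $E:M\to V$ made of 2- and 3-handles with the following property. For any slope $\gamma_i$ other than the meridian of $V_i$, and any extension of the Spin$^c$ structure, $E_i(\gamma)$ is negative definite and
$$\deg E_i(\gamma)=\frac{(p_i-1)(p_i-2)}{12}.$$

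**Proof:** Work inside one $\nu_i$ and omit $i$. Let $h$ be the class of the handle on $L$, and $h_j$ that of the handle on $L_j$. Slide each $L_j$ over $L$ to obtain the classes $u_j=h-h_j$, for $j\ne q$.

The new attaching circles are unknots with framing $1-p$. Together with one strand of $L$, they pass through a positive full twist on $p$ strands. In other words, the link is the connected sum of $L$ with the torus link $T(p,p)$. Give $L$ the unused index $q$.

In the closed braid diagram of $T(p,p)$, each pair of components crosses twice, both times positively. For each pair, change one of these crossings so that the components become layered. Realize each change by attaching a $(-1)$-framed handle along a crossing circle, which links the two strands with opposite signs, and blowing it down.

Each framing increases by $p-1$. We obtain $L$ with framing $t+p=f$, together with a split $0$-framed unlink. Cancel the unlink by $p-1$ three-handles. This defines $E$. It also identifies $Q\cup E$ with the trace of $(K,f)$ blown up $\binom p2$ times for each component.

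Denote the exceptional classes by $e_{jk}=-e_{kj}$. Then
$$u_j=\sum_{k\neq j}e_{jk},\qquad h=[K]+\sum_{k\ne q}e_{qk}.$$
Give $[K]$ the label $\kappa$, and set $c_1(e_{jk})=1$ for $j<k$. We find
$$c_1(u_j)=p-1-2j,\qquad c_1(h)=\kappa+p-1-2q=\rho.$$
These are the values already prescribed on $Q$. As all the moves take place inside $\nu$, this makes $E$ a local cobordism ending at the given structure on $V$.

The lattice of $Q$ is the orthogonal sum of the unimodular lattice of $(K,f)$ and the lattices spanned by the $u_j$. For each component, the latter has rank $p-1$, diagonal entries $1-p$ and off-diagonal entries $1$. Its determinant is $\pm p^{p-2}$, which proves the first assertion.

The second homology of $E(\gamma)$ has rank $\binom p2-(p-1)$. It is spanned rationally by the combinations of the $e_{jk}$ orthogonal to all the $u_j$. This is the cycle space of the complete graph on $p$ vertices, with minus the Euclidean form, so it is negative definite.

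The vector $(c_1(e_{jk}))_{j<k}$ has squared length $\binom p2$. The Laplacian of the complete graph is multiplication by $p$ on vectors with sum zero. Hence the component of this vector orthogonal to the cycle space has squared length
$$\frac1p\sum_{j=0}^{p-1}(p-1-2j)^2=\frac{p^2-1}3 .$$
It follows that $c_1^2+b_2=(p^2-1)/3-(p-1)$, which gives the stated degree. **QED**

## 5. A Spherical Summand

We now prove that $\mathrm{BF}(E)$ is split surjective. Lemma 4.4 reduces this to a statement about two Dehn fillings of $E_i$, neither of which depends on the link $K$. We omit $i$ in the next two lemmas.

Let $L(p,1)$ be the boundary of the disc bundle over $S^2$ of Euler number $-p$. A label $c\equiv p\pmod 2$ induces a structure $\mathfrak s_c$ on it, and two labels induce the same structure exactly when they agree modulo $2p$. Recall that
$$d(L(p,1),\mathfrak s_c)\geq\tfrac14\big(1-c^2/p\big),\quad\text{with equality exactly when } |c|\le p.\tag{5.1}$$

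**Remark 5.1:** Filling $\nu$ along $\phi$ gives $S^3$, in which $L$ and the $L_j$ form an unlink. Suppose the handle along $\phi$ has label $\rho+\epsilon$; here $\epsilon$ is necessarily odd. A handle on one of these curves with framing $t+m$ and label $c$ becomes, after filling, a handle on an unknot with framing $m$ and label $c-\rho-\epsilon$. Put
$$c_j=2j-(p-1)-\epsilon.$$
Then
$$M(\phi)\cong M'(\phi)=\mathop{\#}_{j\ne q}\big(L(p,1),\mathfrak s_{c_j}\big),\qquad V(\phi)=\big(-L(p,1),\mathfrak s_{c_q}\big).$$
For every $\epsilon$, the list $\mathfrak s_{c_0},\dots,\mathfrak s_{c_{p-1}}$ contains each Spin$^c$ structure on $L(p,1)$ exactly once.

**Lemma 5.2:** For every $\epsilon$, the map $\mathrm{BF}(E(\phi))$ is an equivalence.

**Proof:** By Remark 5.1 and (5.1),
$$d(V(\phi))-d(M(\phi))=-\sum_{j=0}^{p-1}\frac14\Big(1-\frac{(2j-p)^2}{p}\Big)=\frac{(p-1)(p-2)}{12}.$$
Apply Proposition 4.5 and Lemma 2.3. **QED**

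The meridian of $V$ is $\phi+p\mu$. For an integer $n\geq1$, put
$$\sigma=n(\phi+p\mu)-\mu .$$
This slope meets the meridian of $V$ once, so $V(\sigma)=S^3$.

**Lemma 5.3:** For any extension of the Spin$^c$ structure, $\mathrm{BF}(E(\sigma))$ is an equivalence.

**Proof:** Write $\mathcal M(e_0;x_1,\dots,x_m)$ for surgery on an $e_0$-framed unknot and on meridians with coefficients $-1/x_l$. The piece $M$ is Seifert fibred with fibre $\phi$. Its surgeries have coefficients $+1,-p,\dots,-p$ relative to $\phi$. Hence
$$\Sigma:=M(\sigma)=\mathcal M\Big(-1;\tfrac1p,\dots,\tfrac1p,x\Big),\qquad x=\frac{n}{np-1}>\frac1p,$$
with $p-1$ entries equal to $1/p$. Consequently
$$-\Sigma=\mathcal M\Big(1-p;\tfrac{p-1}p,\dots,\tfrac{p-1}p,1-x\Big).$$
Its Euler number is $1/p-x<0$, so it bounds a negative definite star-shaped plumbing $P$.

Apply Definition 4.3 to $\Sigma$, using the filling solid torus in place of $N$. This gives a cobordism $T:\Sigma\to J\sqcup M(\phi)$, where $J$ is a lens space. The 2-handle of $T$ is the central handle of $P$ turned upside down. Thus $P$ is obtained from $T$ by capping off its outgoing ends with the plumbings along the legs.

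*The manifold $\Sigma$ is simple.* We use Némethi (2005), §11. For a negative definite star with invariants $(e_0;\omega_l/\alpha_l)$, a Spin$^c$ structure on the boundary has a distinguished extension over the plumbing. It is described by integers $a_0\ge0$ and $0\le a_l<\alpha_l$, where $a_l$ indexes its restriction to the lens space bounding the $l$-th leg. The graded root is determined by a sequence with successive differences
$$\Delta(m)=1+a_0-me_0+\sum_l\Big\lfloor\frac{a_l-m\omega_l}{\alpha_l}\Big\rfloor,\qquad m\geq0.$$
In particular, the reduced Floer homology vanishes if every $\Delta(m)$ is non-negative.

By Remark 5.1, any extension over $T$ induces pairwise distinct structures on the $p-1$ summands of $M(\phi)$. Thus $a_1,\dots,a_{p-1}$ are all the elements of $\{0,\dots,p-1\}$ except one, say $a_*$. Hermite's identity $\sum_{a=0}^{p-1}\lfloor(m+a)/p\rfloor=m$ gives
$$\Delta(m)=1+a_0+\Big\lfloor mx+\frac{a_p}{\alpha_p}\Big\rfloor-\Big\lfloor\frac{m+a_*}{p}\Big\rfloor .$$
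This is non-negative, since $x>1/p$ and $a_*<p$.

*Equality holds in (2.1).* By Ozsváth & Szabó (2003), there is an extension over $P$ with $\deg P=d(-\Sigma)$. Applying (2.1) to the legs gives
$$-d(\Sigma)\le\deg T-d(J)-d(M(\phi)).$$
Let $T':S^3\to J\sqcup V(\phi)$ be the corresponding cobordism for $V(\sigma)$. By Lemma 4.4,
$$T'\circ E(\sigma)\cong E(\phi)\circ T.$$
The right side is negative definite, so $T'$ is too. Proposition 4.5 shows that $\deg T=\deg T'$, and (2.1) gives $\deg T'\le d(J)+d(V(\phi))$. Combining these with the calculation in Lemma 5.2,
$$-d(\Sigma)\le d(V(\phi))-d(M(\phi))=\deg E(\sigma).$$
The opposite inequality is (2.1) for $E(\sigma)$. Lemma 2.3 now applies. **QED**

**Theorem 5.4:** The map $\mathrm{BF}(E):\mathrm{SWF}(Y,\mathfrak s_\xi)\to\mathrm{SWF}(S^3)$ has a right inverse.

**Proof:** Use the slopes $\sigma_i$ with $n$ large. The cores of the $V_i$ form a link in $N\cup V=S^3$, and $N(\sigma)$ is surgery on this link with framings $n+O(1)$. In particular, $N(\sigma)$ is a rational homology sphere. After its spherical boundary components are capped off, $\bar T_\sigma(V)$ is the trace of the mirror link with framings $-n+O(1)$.

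This trace embeds in a connected sum of copies of $\overline{\mathbf{CP}}{}^2$, by a standard argument (cf. Owens & Strle 2012). Attach and blow down $(-1)$-framed circles to change crossings until the link is trivial. This changes the framings by amounts independent of $n$. Use further $(-1)$-framed meridians to raise all the framings to zero, and close up with 3-handles and a 4-handle.

Give the closed manifold a Spin$^c$ structure with value $\pm1$ on each exceptional class. Let $R$ be the complement of the trace, so $\partial R=N(\sigma)$ and $b_1(R)=0$. By Lemma 2.3, $\bar T_\sigma(V)\cup R$ induces an equivalence.

Now $\bar T_\sigma(M)\cup R$ is a cobordism from $\bigsqcup M_i(\sigma)$ to $Y$. Lemma 4.4 gives
$$\mathrm{BF}(E)\circ\mathrm{BF}\big(\bar T_\sigma(M)\cup R\big)=\mathrm{BF}\big(\bar T_\sigma(V)\cup R\big)\circ\bigwedge_i\mathrm{BF}(E_i(\sigma)).$$
The right side is an equivalence by Lemma 5.3. **QED**

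## 6. Computation of the Contact Invariant

The cobordism $H\circ E$ from $Y$ to $S^3$ is only a smooth one, so Theorem 1.3 does not apply to it directly. We compare it with a symplectic cobordism from $Y$ to $N(\phi)$. After handles are added along $\phi$, the two differ only in pieces bounded by sums of lens spaces.

The next lemma is an application of the symplectic 2-handles of Gay (2002).

**Lemma 6.1:** Let $L$ be a stabilization of a Legendrian knot $L^0$, and let $k\geq1$. Suppose that contact $(-1/k)$-surgery on $L$ is tight, and that Legendrian surgery on $L^0$ gives a rational homology sphere. Then there is a strong symplectic cobordism from the former to the latter. It consists of one 2-handle along a push-off of $L$, with its contact framing.

**Proof:** Let $\phi$ be the contact longitude of $L$. The surgery turns a standard neighbourhood of $L^0$ into a tight solid torus. It is the union of the surgery torus, whose dividing curves are longitudes of slope $\phi$, and one basic slice. By the classification in Honda (2000), it is universally tight. It contains a rotationally symmetric neighbourhood of a transverse core whose characteristic slopes pass beyond $\phi$.

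Gay's theorem attaches a symplectic 2-handle along this core with framing $\phi$. The new boundary is weakly convex and is the result of admissible transverse surgery of slope $\phi$.

The contact structure is unchanged outside the neighbourhood of $L^0$. Inside, we obtain a tight solid torus with meridian $\phi$ and two longitudinal dividing curves. Such a structure is unique, so the result is Legendrian surgery on $L^0$. A weakly convex rational homology sphere boundary can be made strongly convex by a deformation near it (Eliashberg 2004). **QED**

**Theorem 6.2:** $\Psi(\xi)=\pm\,\mathrm{BF}(H)\circ\mathrm{BF}(E)$.

**Proof:** Let $X:\nu\to M'$ consist of the Weinstein handles on the $L_{ij}$. Let $W:M\to M'$ be the reverse of the handles on the $L_i$. Contact $(+1)$-surgery is cancelled by Legendrian surgery on a push-off, so $W$ is also a Stein cobordism. The canonical Spin$^c$ structures of $X$ and $W$ are those given by our labels (Ding & Geiges 2004; Ding, Geiges & Stipsicz 2004).

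*A symplectic cobordism to $N(\phi)$.* Starting from $N\cup M'$, apply Lemma 6.1 with $k=1$ to remove the stabilizations of the $L_{ij}$ one at a time. We reach Legendrian surgery on $p_i-1$ push-offs of each $L_i$, which is contact $(-1/(p_i-1))$-surgery on $L_i$. Since $L_i$ is itself a stabilization, we can apply the lemma once more for each $i$. The resulting manifold is $N(\phi)$; call its contact structure $\xi_+$.

All the intermediate manifolds are Stein fillable. They are rational homology spheres, because their linking matrices are negative definite by our choice of the $t_i$. Thus the hypotheses of the lemma hold at every step.

Let $G:N\cup M'\to N(\phi)$ be the resulting symplectic cobordism, with its canonical Spin$^c$ structure. Its last handles are attached along the $\phi_i$, and all the others are attached inside the $M_i'$. By Lemma 4.4,
$$G=T_\phi(M')\cup\bigsqcup_i C_i,$$
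where $C_i$ caps off $M_i'(\phi)$ and has $b_1=0$. Let $\rho_i+\epsilon_i$ be the labels induced on the handles along $\phi_i$. We use these labels throughout the rest of the proof.

*The maps of the caps.* Put $g=\mathrm{BF}(T_\phi(\nu))$, a map from the sphere spectrum to $\mathrm{SWF}(N(\phi))$. Apply Theorem 1.3 to $G\circ X$, whose concave end is the standard sphere. By Remark 2.5 and Lemma 4.4,
$$\pm1=\big(\Psi(\xi_+)\circ g\big)\cdot\prod_i\mathrm{BF}(C_i)\circ\mathrm{BF}(X_i(\phi)).$$
Since $M_i'(\phi)$ is simple, every factor is an element of a stable stem. Negative stems vanish, so every factor lies in the zero stem and equals $\pm1$. Thus
$$\Psi(\xi_+)\circ g=\pm1,\tag{6.1}$$
and all the maps $\mathrm{BF}(C_i)$ and $\mathrm{BF}(X_i(\phi))$ are equivalences.

By Remark 5.1, $X_i(\phi)$ consists of $(-p_i)$-framed handles on an unlink, with labels $c_j$ for $j\ne q_i$. Since its map is an equivalence, equality holds in (2.1). By (5.1), $|c_j|\le p_i$ for all these $j$. They include $j=0$ and $j=p_i-1$, so $\epsilon_i=\pm1$.

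*The comparison.* The cobordism $W_i(\phi)$ is a product blown up once, with label $\pm1$. The cobordism $H_i(\phi)$ is a punctured disc bundle of Euler number $-p_i$, with label $c_{q_i}$ satisfying $|c_{q_i}|\le p_i$. Both induce equivalences by Lemma 2.3. Together with Lemma 5.2, this shows that
$$v=\bigwedge_i\mathrm{BF}\big(C_i\circ W_i(\phi)\big),\qquad v'=\bigwedge_i\mathrm{BF}\big(H_i(\phi)\circ E_i(\phi)\big)$$
are equivalences from $\bigwedge_i\mathrm{SWF}(M_i(\phi))$ to a sphere. Hence $v=\pm v'$.

Two applications of Lemma 4.4 now give
$$\mathrm{BF}(G\circ W)=(1\wedge v)\circ\mathrm{BF}(T_\phi(M))=\pm(1\wedge v')\circ\mathrm{BF}(T_\phi(M))=\pm\, g\circ\mathrm{BF}(H\circ E).$$
Compose with $\Psi(\xi_+)$. The left side becomes $\pm\Psi(\xi)$ by Theorem 1.3, and the right side becomes $\pm\mathrm{BF}(H\circ E)$ by (6.1). **QED**

**Proof of Theorem 1.2:** Take $\pi=\mathrm{BF}(E)$ and combine Theorems 5.4 and 6.2. **QED**

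**Example 6.3:** Take $Z=\overline{\mathbf{CP}}{}^2$, so that $K$ is the unknot with $f=1$. Choose $t=-2$ and $\rho=\kappa=1$. Then $p=3$, $q=1$, and $Y=\mathcal M(-1;\frac12,\frac13,\frac13)$. Theorem 6.2 says that $\Psi(\xi)$ is an equivalence of spheres of dimension $-\deg(H\circ E)=-\frac16$.

As an independent check, $Q$ has $c_1^2=-\frac53$, signature $-1$ and Euler characteristic $4$. There is one $(+1)$-surgery, so the surgery formula gives
$$d_3(\xi)+\tfrac12=\tfrac14\big(-\tfrac53+3-8\big)+1+\tfrac12=-\tfrac16 .$$

**Proof of Theorem 1.1:** Let $Z$ be the connected sum of $k$ K3 surfaces, with its spin structure. It has a handle decomposition without 1- and 3-handles (Gompf & Stipsicz 1999, §8.3). Its non-equivariant Bauer–Furuta invariant is $\eta^k$ (Bauer & Furuta 2004; Bauer 2004), which is non-zero for $k\le3$.

Theorem 1.2 gives the stated factorization. Since $\pi$ has a right inverse, $\Psi(\xi)\ne0$, and $\xi$ is tight by Theorem 1.3. Since $\eta^k$ induces zero in cohomology, so does $\Psi(\xi)$. Remark 2.5 gives $\psi(\xi)=0$.

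After handle slides, we may assume that one component of $K$ has non-zero linking number with all the others. Then $K$ is a non-split link with several components, so $N$ is irreducible with incompressible boundary. The same is true of each $M_i$, which is Seifert fibred over a disc with $p_i-1\geq2$ singular fibres. Hence $Y$ is irreducible. Further stabilization increases the $p_i$, and Proposition 4.5 shows that we obtain infinitely many manifolds. **QED**

**Remark 6.4:** By Taubes (2010) and Colin, Ghiggini & Honda (2012), these structures also have vanishing contact class in embedded contact homology and in $\mathrm{HF}^+$ modulo $2$. Since $\Psi(\xi)$ factors through $\eta$, it induces zero in every complex oriented cohomology theory as well. Our examples are toroidal; the argument does not provide hyperbolic ones.

## 7. Appendix

This appendix proves Theorem 3.1. We use the integral identity behind the uniqueness theorems of Taubes (1994) and Kronheimer & Mrowka (1997), with the weight $w$. The weight decays on the negative end and grows on the positive end. We control the resulting boundary term by a differential inequality, so no rate of convergence is needed.

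Norms and volumes refer to the metric with cylindrical ends. The letter $C$ denotes constants independent of $r$ and of the solution. Note that $|dw|\le Cw$. Let $X_s$ be the part of $X^*$ below $Y_s=\{s\}\times Y_+$.

**Proof of Theorem 3.1(i):** Put
$$\mathfrak e=|\nabla_a\alpha|^2+\tfrac r2(1-|\alpha|^2)^2+\tfrac r2|\beta|^2,\qquad \mathcal E(s)=\int_{X_s}w\,\mathfrak e .$$
By hypothesis, $\mathcal E(s)$ is finite and is $O(e^{2s})$. Also $\mathcal E'(s)=\int_{Y_s}w\,\mathfrak e$.

Consider the 1-form $\zeta=i\bar\alpha\nabla_a\alpha-ia$. A pointwise calculation, followed by the second equation of (3.1), gives
$$\begin{aligned}\omega\wedge d\zeta&=w\Big(|\bar\partial_a\alpha|^2-|\partial_a\alpha|^2-(1-|\alpha|^2)\,i\Lambda\,da\Big)\,\mathrm{vol}\\&=w\Big(2|\bar\partial_a\alpha|^2+\tfrac r2|\alpha|^2|\beta|^2-\mathfrak e\Big)\,\mathrm{vol}.\end{aligned}\tag{7.1}$$
We integrate over $X_s$ using $d\omega=0$.

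On a slice of either end, $\omega$ restricts to the exact form $\frac12w\,d\lambda_\pm$. The integral of $\omega\wedge\zeta$ over a slice is therefore gauge invariant, and
$$\int\omega\wedge a=\tfrac12w\int\lambda_\pm\wedge da.$$
The boundedness assumptions show that the boundary term at $-\infty$ vanishes.

On $Y_s$, for large $s$, choose the gauge in which $\alpha$ is real and at least $\frac12$. Then
$$\zeta=\tfrac i2\,d(\alpha^2)+i(\alpha^2-1)a,\qquad |a|\le2|\nabla_a\alpha|.$$
The exact term contributes nothing, and the other is bounded by $Cr^{-1/2}\mathfrak e$. Hence
$$\mathcal E(s)\le\int_{X_s}w\Big(2|\bar\partial_a\alpha|^2+\tfrac r2|\alpha|^2|\beta|^2\Big)+Cr^{-1/2}\mathcal E'(s).\tag{7.2}$$

Next, pair the Dirac equation with $w\,\bar\partial_a\alpha$ and integrate by parts. The Nijenhuis tensor is bounded, so the third equation of (3.1) gives
$$\bar\partial_a\bar\partial_a\alpha=\tfrac r2|\alpha|^2\beta+O(|\nabla_a\alpha|).$$
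The terms arising from this error, from $\Theta$, from $dw$ and from the boundary are all bounded pointwise by
$$Cw|\nabla_a\alpha||\beta|\le Cr^{-1/2}w\,\mathfrak e.$$
Again there is no contribution from $-\infty$. Therefore
$$2\int_{X_s}w|\bar\partial_a\alpha|^2\le-r\int_{X_s}w|\alpha|^2|\beta|^2+Cr^{-1/2}\big(\mathcal E(s)+\mathcal E'(s)\big).\tag{7.3}$$

Combining (7.2) and (7.3) gives $\mathcal E\le Cr^{-1/2}(\mathcal E+\mathcal E')$ for all large $s$. For sufficiently large $r$, it follows that $\mathcal E'\geq3\mathcal E$. Since $\mathcal E=O(e^{2s})$, this forces $\mathcal E=0$. Thus $\beta=0$, $|\alpha|=1$ and $\nabla_a\alpha=0$. The gauge transformation $\alpha^{-1}$ takes the solution to $x_0$. **QED**

**Proof of Theorem 3.1(ii):** Subtract an infinitesimal gauge transformation to make $u$ real, and put $\theta=du+b$. Then $b=i\operatorname{Im}\theta$ is bounded. The linearized equations are
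$$\sqrt2\,(\theta^{0,1}+\bar\partial^*\beta)+\Theta\beta=0,\qquad i\Lambda\,db=-ru,\qquad(db)^{0,2}=\tfrac r2\beta .$$
Put
$$\mathfrak e=|\theta|^2+2ru^2+\tfrac r2|\beta|^2,\qquad \zeta=2iub.$$
In place of (7.1), we have
$$\omega\wedge d\zeta=w\Big(2|\theta^{0,1}|^2+\tfrac r2|\beta|^2-\mathfrak e\Big)\,\mathrm{vol}.$$
Moreover, $|\zeta|\le Cr^{-1/2}\mathfrak e$ and $\bar\partial\theta^{0,1}=\frac r2\beta+O(|\theta|)$. Thus (7.2) and (7.3) hold with $\theta^{0,1}$ in place of $\bar\partial_a\alpha$ and $1$ in place of $|\alpha|$. The same differential inequality gives $\mathfrak e=0$, so $u$, $b$ and $\beta$ vanish. **QED**
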